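\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\CC{{\mathbb{C}}}
\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\sA{{\mathscr{A}}}
\def\sC{{\mathscr{C}}}
\def\sE{{\mathscr{E}}}
\def\sG{{\mathscr{G}}}
\def\sH{{\mathscr{H}}}
\def\sK{{\mathscr{K}}}
\def\sN{{\mathscr{N}}}
\def\sO{{\mathscr{O}}}
\def\sP{{\mathscr{P}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem{cl}[them]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[them]{Remark}
\newtheorem{nota}[them]{Notation}

\begin{document}

\title[On indices of Fano manifolds under finite morphisms]
{On indices of Fano manifolds under finite morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

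\begin{abstract}
Peternell asked whether the index can decrease under a surjective morphism $X \to Y$ between Fano $n$-folds of Picard number one. We prove, in every dimension, that it cannot when $Y$ is covered by lines and the fundamental linear system of $X$ has image of dimension at least $n-1$. No assumption on $X$ is needed if $Y$ is covered by rational curves of anticanonical degree two, or if $Y$ contains a linear space with normal bundle $\sO^{a} \oplus \sO(-1)^{c}$. When the fundamental linear system of $X$ is generically finite, we bound the index of $X$ by the least degree of a free rational curve on an arbitrary $Y$, and we determine the morphisms attaining this bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth image of a Fano manifold under a finite morphism tends to be more positive than the manifold itself. R. Lazarsfeld proved that such an image of $\PP^n$ is again $\PP^n$ \cite{La}. K. Paranjape and V. Srinivas proved that such an image of a smooth quadric of dimension at least $3$ is a quadric or a projective space \cite{PS} (see also \cite{CS} by K. Cho and E. Sato). Recall that the {\it index} of a Fano manifold $X$ of Picard number one is the integer $r_X$ with $-K_X=r_XH_X$, where $H_X$ is the ample generator of the Picard group. T. Peternell raised the following question (see \cite{Sc}, \cite{IS} and the introduction of \cite{Am2}):

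\medskip
{\it Let $f:X \to Y$ be a surjective morphism between Fano manifolds of Picard number one. Is it true that $r_X \leq r_Y$?}
\medskip

For threefolds the answer is affirmative, by work of C. Schuhmann, E. Amerik and A. Iliev which relies on the classification \cite{Sc}, \cite{Am1}, \cite{IS}. In higher dimensions, J.-M. Hwang treated embedded manifolds $X$ having a finite nonzero number of lines through a general point. He showed that $f$ is then an isomorphism whenever $Y$ has a finite nonzero number of smooth rational curves of some fixed degree through a general point \cite[Theorem~1.8]{Hw3}. This concerns the index $r_X=2$.

The present paper deals with arbitrary dimension and index. A {\it line} on $Y$ is a rational curve of $H_Y$-degree one. We write $\delta_Y$ for the least anticanonical degree of a free rational curve on $Y$. Thus $\delta_Y$ is a multiple of $r_Y$, and $\delta_Y=r_Y$ exactly when $Y$ is covered by lines. Our first result is the following:

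\begin{them}\label{index}
Let $f:X \to Y$ be a surjective morphism between complex Fano manifolds of Picard number one and dimension $n \geq 2$. Then $r_X \leq r_Y$ in each of the following cases:
\begin{enumerate}
\item $Y$ is covered by lines, and the rational map defined by $|H_X|$ has image of dimension at least $n-1$,
\item $\delta_Y=2$,
\item for some $k \geq 1$ there is an unramified morphism $\iota:\PP^k \to Y$ with $\iota^*H_Y \cong \sO(1)$ whose normal bundle is $\sO^{a} \oplus \sO(-1)^{c}$, where $a,c \geq 0$,
\item $H_X$ is very ample, and $f$ is \'etale at some point lying over some line of $Y$.
\end{enumerate}
\end{them}

Rational homogeneous manifolds, smooth Fano complete intersections of index at least $2$, and all $Y$ with $r_Y>\frac{n+1}{2}$ are covered by lines. Case (ii) contains the manifolds of index one which are covered by conics. Case (iii) contains the manifolds of index one having a line with normal bundle $\sO^{n-2} \oplus \sO(-1)$. It also contains the moduli spaces of rank two bundles with fixed odd determinant on curves (Remark~\ref{moduli}). In (ii) and (iii) nothing is assumed about $X$.

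For targets of coindex at most three we get an unconditional answer, which includes the theorem on threefolds:

\begin{cor}\label{coindex}
Let $f:X \to Y$ be a surjective morphism between complex Fano manifolds of Picard number one and dimension $n \geq 3$. If $r_Y \geq n-2$, then $r_X \leq r_Y$.
\end{cor}

Our second result holds for every target, and it describes the case of equality:

\begin{them}\label{rigid}
Let $f:X \to Y$ be a surjective morphism between complex Fano manifolds of Picard number one and dimension $n \geq 2$. Assume that $|H_X|$ defines a generically finite map. Then $r_X \leq \delta_Y$. If $r_X=\delta_Y$, then either $f$ is an isomorphism or $X \cong Y \cong \PP^n$.
\end{them}

When $\delta_Y=2$ and $H_X$ is very ample, this is essentially the theorem of Hwang quoted above. Taking $\delta_Y=r_Y$, we obtain a version of it for all indices:

\begin{cor}\label{strict}
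In the situation of Theorem~\ref{rigid}, assume that $Y$ is covered by lines and is not $\PP^n$. If $f$ is not an isomorphism, then $r_X<r_Y$.
\end{cor}

Double covers branched along a smooth member of $|2H_Y|$ show that $r_X=r_Y-1$ does occur. We do not answer Peternell's question in full generality; Remark~\ref{left} says which cases remain.

We compare $X$ and $Y$ along the inverse image of a rational curve, as Lazarsfeld did for $X=\PP^n$. In place of the ampleness of $T_{\PP^n}$ we use a bound for the degrees of subbundles of $T_X$ along a curve, which comes from the first jets of sections of $H_X$. It is akin to the use of the global generation of $\Omega(2)$ in \cite{ARV}. When this bound is attained and $f$ is ramified, the variety of minimal rational tangents of $Y$ turns out to be linear. Over a linear space as in (iii) we can instead run Mori's bend-and-break \cite{Mo}, and we finish with the dimension count of the Ionescu-Wi\'sniewski inequality \cite{Io}, \cite{Wi}. This needs neither sections of $H_X$ nor control of the ramification.

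Section~2 collects the facts on rational curves, Fano manifolds and deformations which we use. Section~3 contains cases (i) and (iv) of Theorem~\ref{index} and the inequality of Theorem~\ref{rigid}, and reduces the case of equality to linear spaces with trivial normal bundle (Proposition~\ref{linear}). Case (iii) is the subject of Section~4. In Section~5 we show that, in the case of equality, the inverse image of a general such linear space is connected (Proposition~\ref{connected}), and we deduce the remaining statements. The idea of playing the ramification of $f$ against the monodromy of a family with trivial normal bundle goes back to the study of webs by Hwang, N. Mok and N. Nakayama \cite{HM}, \cite{HN}, \cite{Hw3}.

The ground field is $\CC$ unless another one is specified.

\section{Preliminaries}

Our references for rational curves are \cite{De}, \cite{Hw1}, \cite{Ko}. We write $\PP_*(V)$ for the space of one-dimensional subspaces of a vector space $V$. The {\it normal bundle} of an unramified morphism $e:Z \to Y$ of smooth varieties is $N_e:=e^*T_Y/T_Z$. Curves denoted by $\Gamma$ are smooth, connected and projective.

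\subsection{Fano manifolds}

\begin{nota}\label{setting}
Throughout, $f:X \to Y$ is a surjective morphism between Fano $n$-folds of Picard number one, with $n \geq 2$. We put $H:=H_X$ and $V:=H^0(X,H)^*$. If $V \neq 0$, we denote by $\varphi:X \dashrightarrow \PP_*(V)$ the map defined by $|H|$.

Since $f^*H_Y$ is ample, $f$ is finite and flat. Its ramification divisor belongs to $|\rho H|$ for some integer $\rho \geq 0$, and
\begin{equation}\label{hurwitz}
f^*(-K_Y)=(r_X+\rho)H.
\end{equation}
Fano manifolds are simply connected, so $\rho>0$ unless $f$ is an isomorphism.
\end{nota}

\begin{them}[\cite{KO}, \cite{Wa}]\label{KO}
Let $P$ be a projective manifold of dimension $k \geq 1$ and $A$ an ample line bundle on $P$.
\begin{enumerate}
\item If $-K_P=(k+1)A$, then $(P,A) \cong (\PP^k,\sO(1))$.
\item If there is a nonzero map $A \to T_P$, then $P \cong \PP^k$.
\end{enumerate}
\end{them}

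\begin{lem}\label{constant}
Let $\lambda$ be a morphism from an open subset $Y^0 \subset Y$ to a projective variety. If $\lambda$ contracts a complete curve $C \subset Y^0$, then $\lambda$ is constant.
\end{lem}

\begin{proof}
Otherwise the closure of the inverse image of a general hyperplane section is a nonzero effective divisor disjoint from $C$. But every nonzero effective divisor on $Y$ is ample.
\end{proof}

\subsection{Minimal rational curves and their tangent directions}\label{mrc}

One has $2 \leq \delta_Y \leq n+1$. Put $p:=\delta_Y-2$, and fix a dominating irreducible component $\sK$ of the space of rational curves on $Y$ of anticanonical degree $\delta_Y$. The normalization $\nu:\PP^1 \to Y$ of a general member of $\sK$ is unramified, and
\begin{equation}\label{standard}
\nu^*T_Y \cong \sO(2) \oplus \sO(1)^p \oplus \sO^{n-p-1}
\end{equation}
(see \cite[IV.2.9]{Ko}). A general member meets any given dense open set and avoids any given closed set of codimension at least $2$ \cite[II.3.7]{Ko}. For a general point $y \in Y$, the closure $\sC_y \subset \PP_*(T_yY)$ of the set of tangent directions of the members of $\sK$ through $y$ is the {\it variety of minimal rational tangents}. It has pure dimension $p$ (see \cite[Section~1]{Hw1}).

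\begin{pro}[{\cite[Theorem~3.1]{Ar}, see also \cite[Section~2]{Hw2}}]\label{araujo}
Assume that $\sC_y$ is a union of linear subspaces for general $y$, which is automatic if $p=0$. Then there is an unramified morphism $\PP^{p+1} \to Y$ with trivial normal bundle.
\end{pro}

\begin{proof}
The cited theorem gives a $\PP^{p+1}$-bundle over a smooth variety, together with a dominant generically finite morphism to $Y$ which sends lines in the fibers birationally to members of $\sK$. For $p=0$ this is the universal family over an open subset of $\sK$. The ramification divisor of this morphism has degree $\delta_Y-(p+2)=0$ on those lines. So it misses a general fiber, and we restrict the morphism to such a fiber.
\end{proof}

\subsection{Deformations of morphisms}

\begin{lem}\label{spread}
Let $\iota:\PP^k \to Y$ be unramified with $N_\iota \cong \sO^a \oplus \sO(-1)^c$, where $k \geq 1$. Then there are a smooth affine variety $T$ of dimension $a$, a point $t_0 \in T$ and an unramified morphism
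\[
e:Z:=\PP^k \times T \longrightarrow Y
\]
which restricts to $\iota$ on $Q:=\PP^k \times \{t_0\}$ and satisfies $N_e|_Q \cong \sO(-1)^c$. If $c=0$, then $e$ is \'etale.
\end{lem}

\begin{proof}
We have $H^1(T_{\PP^k})=H^1(N_\iota)=0$. Hence $\Hom(\PP^k,Y)$ is smooth at $[\iota]$, and its tangent space surjects onto $H^0(N_\iota)=\CC^a$. Choose a smooth locally closed subvariety $T$ through $t_0:=[\iota]$ whose tangent space maps isomorphically onto $H^0(N_\iota)$. The evaluation morphism $e$ is then unramified along $Q$, with normal bundle $N_\iota/\sO^a$. It remains to shrink $T$.
\end{proof}

The next two statements hold over any algebraically closed field $\kappa$.

\begin{lem}\label{lift}
Let $e:Z \to M$ be an unramified morphism of smooth quasi-projective varieties, and $g:\Gamma \to Z$ a morphism with $H^0(\Gamma,g^*N_e)=0$. Then $\Hom(\Gamma,Z) \to \Hom(\Gamma,M)$ is \'etale at $[g]$.
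\end{lem}

\begin{proof}
Let $A$ be an Artin local $\kappa$-algebra with residue field $\kappa$, and $J$ an ideal annihilated by the maximal ideal. Let $\Phi:\Gamma_A \to M$ be a deformation of $e \circ g$, and $g':\Gamma_{A/J} \to Z$ a deformation of $g$ which lifts $\Phi$ modulo $J$. We must extend $g'$ uniquely to a lift of $\Phi$.

Since $Z$ is smooth, $g'$ extends over $A$ on every affine open subset of $\Gamma$. The composite of such an extension with $e$ differs from $\Phi$ by a local section of $g^*e^*T_M \otimes J$. The class of this section in $g^*N_e \otimes J$ does not depend on the extension. These classes form a global section, which is zero by assumption. Thus the local extensions can be corrected to lifts of $\Phi$. The corrected extensions are unique because $g^*T_Z \to g^*e^*T_M$ is injective, and so they glue.
\end{proof}

\begin{them}[{\cite{Mo}, \cite[Propositions~3.1 and 3.2]{De}}]\label{bb}
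Let $F$ be a projective scheme and $g:\Gamma \to F$ a nonconstant morphism.
\begin{enumerate}
\item If the morphisms $\Gamma \to F$ agreeing with $g$ at a given point form a scheme of positive dimension at $[g]$, then $F$ contains a rational curve.
\item Let $\Gamma=\PP^1$ and $g(0) \neq g(\infty)$. If the morphisms agreeing with $g$ at $0$ and $\infty$ form a scheme of dimension at least $2$ at $[g]$, then $g_*[\PP^1]$ is numerically equivalent to a sum of at least two rational curves, not necessarily distinct.
\end{enumerate}
\end{them}

\section{Inverse images of rational curves}

The goal of this section is to establish cases (i) and (iv) of Theorem~\ref{index} and the inequality in Theorem~\ref{rigid}. We assume throughout the section that $V \neq 0$ and $\dim \varphi(X) \geq n-1$.

\subsection{The inequality}

Let $\sE$ be the dual of the bundle of first jets of $H$. There is an exact sequence
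\[
0 \to H^{-1} \to \sE \to T_X \otimes H^{-1} \to 0,
\]
and the jets of global sections give a map $\theta:\sE \to V \otimes \sO_X$. Outside the base locus of $|H|$, the map $\theta$ identifies $H^{-1}$ with $\varphi^*\sO(-1)$. By the Euler sequence, it induces $d\varphi$, twisted by $H^{-1}$, on the quotients.

Put $\sN:=\ker \theta$. This is a saturated subsheaf of $\sE$ of rank $n-\dim \varphi(X) \leq 1$, so it is zero or a line bundle. Let $X_0$ be the open set where $\varphi$ is defined and $d\varphi$ has maximal rank, with the base locus removed. Let $X_1$ be the closed set where $\sE/\sN$ is not locally free; it has codimension at least $2$. We call a nonconstant morphism $g:\Gamma \to X$ {\it admissible} if its image meets $X_0$ and avoids $X_1$. If $H$ is very ample, then every nonconstant $g$ is admissible.

\begin{lem}\label{jet}
Let $g:\Gamma \to X$ be admissible, let $b:=\deg g^*H$, and let $\sG \subset g^*T_X$ be a subbundle of rank $k$. Then the following holds.
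\begin{enumerate}
\item $\deg \sG \leq (k+1)b$.
\item Assume that equality holds, that $\varphi$ is generically finite, and that $g(\Gamma)$ avoids the base locus of $|H|$. Then $\psi:=\varphi \circ g$ maps $\Gamma$ into a $k$-dimensional linear subspace $\Lambda \subset \PP_*(V)$ such that $d\varphi$ induces an isomorphism $\sG \cong \psi^*T_\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
$\rm (i)$ Suppose that $\sN \cong H^j$ is nonzero. It meets the subsheaf $H^{-1} \subset \sE$ trivially, so $H^{j+1}$ injects into $T_X$. If $j \geq 0$, then $X \cong \PP^n$ by Theorem~\ref{KO}~(ii), which contradicts $\sN \neq 0$. Hence $\deg g^*\sN \leq 0$ in all cases.

Let $\hat{\sG} \subset g^*\sE$ be the inverse image of $\sG \otimes g^*H^{-1}$. It is a subbundle of rank $k+1$ and degree $\deg \sG-(k+1)b$. Since $g$ is admissible, the kernel of $g^*\theta$ is the subbundle $g^*\sN$. So the kernel of $\hat{\sG} \to V \otimes \sO_\Gamma$ is $0$ or $g^*\sN$. The image is a subsheaf of a trivial bundle. Both have nonpositive degree, and therefore $\deg \hat{\sG} \leq 0$.

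$\rm (ii)$ Now $\sN=0$, so $\hat{\sG}$ is a subsheaf of degree zero of $V \otimes \sO_\Gamma$. It is therefore of the form $\hat{\Lambda} \otimes \sO_\Gamma$ for a subspace $\hat{\Lambda} \subset V$ of dimension $k+1$. It contains $\psi^*\sO(-1)$, with quotient $\sG \otimes g^*H^{-1}$. The Euler sequence of $\Lambda:=\PP_*(\hat{\Lambda})$ gives the assertion.
\end{proof}

Let $\nu:\PP^1 \to Y$ be nonconstant, and let $\Gamma$ be the normalization of a reduced irreducible component of $X \times_Y \PP^1$. We denote the projections by $g:\Gamma \to X$ and $h:\Gamma \to \PP^1$, and we put $b:=\deg g^*H$ and $d:=\deg h$. Both numbers are positive, since $f$ is finite and flat. Formula (\ref{hurwitz}) gives
\begin{equation}\label{degrees}
d \cdot \deg \nu^*T_Y=(r_X+\rho)\,b.
\end{equation}

\begin{pro}\label{ineq}
Assume that $g$ is admissible and that $f$ is \'etale at some point of $g(\Gamma)$. Then $r_X \leq \deg \nu^*T_Y$.
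\end{pro}

\begin{proof}
If $d<b$, this follows from (\ref{degrees}). So let $d \geq b$. Write $\nu^*T_Y=E^+ \oplus E^-$, where $E^+$ is a sum of $k$ line bundles of positive degree and $E^-$ is a sum of line bundles of nonpositive degree. Since $d\nu:\sO(2) \to \nu^*T_Y$ is nonzero, we have $\deg E^+ \geq k+1$.

The map $g^*T_X \to h^*E^-$ induced by $df$ is generically surjective. Its kernel is thus a subbundle of rank $k$ and of degree at least $r_Xb-d\deg E^-$. By Lemma~\ref{jet}~(i), and because $\deg E^- \leq 0$,
\[
r_X \leq k+1+\frac{d}{b}\deg E^- \leq \deg E^+ +\deg E^-=\deg \nu^*T_Y. \qedhere
\]
\end{proof}

\begin{cor}\label{delta}
We have $r_X \leq \delta_Y$.
\end{cor}

\begin{proof}
A general member of $\sK$ avoids $f(X_1)$, and it lies neither in $f(X \setminus X_0)$ nor in the branch divisor. So Proposition~\ref{ineq} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{index} {\rm (i)} and {\rm (iv)}]
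In case (i) we have $\delta_Y=r_Y$, and we use Corollary~\ref{delta}. In case (iv) we apply Proposition~\ref{ineq} to the normalization of the given line, choosing $\Gamma$ so that $g(\Gamma)$ contains the given point.
\end{proof}

\subsection{Case where equality holds}

\begin{pro}\label{linear}
Assume that $\varphi$ is generically finite, that $r_X=\delta_Y$, and that $f$ is not an isomorphism. Then $\sC_y$ is a union of linear subspaces for general $y \in Y$.
\end{pro}

\begin{proof}
We may assume $p \geq 1$. Put $k:=p+1$, so that $r_X=k+1$. Let $\sH \subset \Hom(\PP^1,Y)$ be the smooth variety of those parametrizations of members of $\sK$ which satisfy (\ref{standard}). The evaluation $\PP^1 \times \sH \to Y$ is smooth \cite[II.3.5.4]{Ko}, so $X \times_Y (\PP^1 \times \sH)$ is smooth. After shrinking $\sH$, we may assume that this fiber product is smooth over $\sH$, and that every $\nu \in \sH$ avoids the image of the base locus of $|H|$.

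Fix a general point $y \in Y$ and a point $x \in f^{-1}(y)$. Then $f$ is \'etale at $x$ and $d\varphi_x$ is injective. The scheme $\sH_y:=\{\nu \in \sH \mid \nu(0)=y\}$ is smooth, and the tangent directions at $0$ of its members are dense in $\sC_y$. For $\nu \in \sH_y$, let $\Gamma=\Gamma_\nu$ be the connected component of the smooth curve $X \times_Y \PP^1$ which contains $(x,0)$.

Smoothness of the fiber product means that $f$ and $\nu$ are transversal. Hence $g$ is unramified, and $df$ induces an isomorphism
\[
g^*T_X/T_\Gamma \cong h^*N_\nu \cong h^*\sO(1)^p \oplus \sO_\Gamma^{n-k}.
\]
Let $\sG_\nu \subset g^*T_X$ be the inverse image of $h^*\sO(1)^p$. Its fibers consist of the vectors which $df$ maps into the positive part $\sO(2) \oplus \sO(1)^p$ of $\nu^*T_Y$. It has rank $k$ and degree $r_Xb=(k+1)b$. So Lemma~\ref{jet}~(ii) provides a linear space $\Lambda_\nu \supset \psi(\Gamma)$ of dimension $k$ with $\sG_\nu \cong \psi^*T_{\Lambda_\nu}$.

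\begin{cl}\label{span}
The curve $\psi(\Gamma)$ spans $\Lambda_\nu$.
\end{cl}

\begin{proof}[Proof of Claim~\ref{span}]
Suppose that it lies in a hyperplane $\Lambda' \subset \Lambda_\nu$. The surjection $\sG_\nu \to \psi^*N_{\Lambda'/\Lambda_\nu} \cong g^*H$ then vanishes on $T_\Gamma$. We get a nonzero map $h^*\sO(1) \to g^*H$, so $d \leq b$. On the other hand, (\ref{degrees}) reads $r_Xd=(r_X+\rho)b$ with $\rho>0$, so $d>b$.
\end{proof}

We now show that $\Lambda_\nu$ is locally constant on $\sH_y$. Let $\nu_t$ be a holomorphic arc in $\sH_y$. The section $\partial \nu_t/\partial t$ of $\nu_t^*T_Y$ vanishes at $0 \in \PP^1$, so it lies in the positive part. Consider a local holomorphic section $(x(t),z(t)) \in \Gamma_{\nu_t} \subset X \times \PP^1$ of our smooth family of curves. Differentiating $f(x(t))=\nu_t(z(t))$, we see that $df(x'(t))$ lies in the positive part. Hence $x'(t)$ lies in $\sG_{\nu_t}$, and the derivative of $\varphi(x(t))$ is tangent to $\Lambda_{\nu_t}$.

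By Claim~\ref{span} we can choose $k+1$ such sections whose images span $\Lambda_{\nu_t}$. Lifting the images to $V$, we obtain a holomorphic basis of $\hat{\Lambda}_{\nu_t}$ whose derivatives again lie in $\hat{\Lambda}_{\nu_t}$. Thus $\Lambda_{\nu_t}$ is independent of $t$.

Since $d\varphi_x$ is injective, the fiber of $\sG_\nu$ at $(x,0)$ is determined by $\Lambda_\nu$. Its image under $df_x$ is therefore a $k$-dimensional subspace of $T_yY$ which is constant on each connected component of $\sH_y$. This subspace contains the tangent direction of $\nu$ at $0$. So every irreducible component of $\sC_y$ lies in a linear space of dimension $k-1=p$, and is equal to it.
\end{proof}

\section{Inverse images of linear spaces}

This section is concerned with the following result, in which $|H|$ may even be empty.

\begin{them}\label{negative}
Let $\iota:\PP^k \to Y$ be unramified with $N_\iota \cong \sO^a \oplus \sO(-1)^c$, where $k \geq 1$. Then $r_X \leq k+1-c$.
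\end{them}

\begin{proof}
Take $e:Z=\PP^k \times T \to Y$ and $Q \subset Z$ as in Lemma~\ref{spread}. All these data, together with $f$ and $H$, are defined over a finitely generated $\ZZ$-algebra. We reduce modulo a general maximal ideal and pass to the algebraic closure $\kappa$ of the residue field, keeping the notation. Then $X$ and $Y$ are smooth and projective, $f$ is finite and surjective, $H$ is ample with $-K_X=r_XH$, and $e$ is an unramified morphism of smooth varieties with $N_e|_Q \cong \sO(-1)^c$. The integer $r_X$ keeps its original value.

Set
\[
X_Z:=X \times_Y Z, \qquad F:=X \times_Y Q.
\]
These schemes may be non-reduced. They are finite and surjective over $Z$ and $Q$, so $\dim X_Z=n-c$ and $F$ is projective of dimension $k$. The morphism $F \to X$ is finite, so the pull-back of $H$ to $F$ is ample.

Let $g:\Gamma \to F$ be any nonconstant morphism. The induced morphism $\Gamma \to Q$ is nonconstant, so the pull-back of $N_e$ to $\Gamma$ has no nonzero section. We have
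\[
\Hom(\Gamma,X_Z)=\Hom(\Gamma,X) \times_{\Hom(\Gamma,Y)} \Hom(\Gamma,Z).
\]
By Lemma~\ref{lift}, this scheme is \'etale over $\Hom(\Gamma,X)$ at $[g]$. As $X$ is smooth, the usual estimate \cite[II.1.2]{Ko} gives
\[
\dim_{[g]}\Hom(\Gamma,X_Z) \geq r_X\deg g^*H+n(1-\gamma),
\]
where $\gamma$ is the genus of $\Gamma$. Fixing the image of a point $o \in \Gamma$ lowers the dimension by at most $\dim X_Z=n-c$. Since $T$ is affine, a morphism $\Gamma \to X_Z$ which sends $o$ to $g(o)$ has image in $F$. Consequently
\begin{equation}\label{estimate}
\dim_{[g]}\Hom(\Gamma,F;\,o \mapsto g(o)) \geq r_X\deg g^*H+c-n\gamma.
\end{equation}

Composing $g$ with a power of the $\kappa$-linear Frobenius morphism makes $\deg g^*H$ as large as we like without changing $\gamma$. So the right-hand side of (\ref{estimate}) can be made positive, and $F$ contains a rational curve by Theorem~\ref{bb}~(i).

Choose a nonconstant morphism $\ell:\PP^1 \to F$ of least $H$-degree, with coordinates such that $\ell(0) \neq \ell(\infty)$. By Theorem~\ref{bb}~(ii), the morphisms which agree with $\ell$ at $0$ and $\infty$ form a scheme of dimension at most $1$ at $[\ell]$. Since $\dim F=k$, it follows that
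\[
\dim_{[\ell]}\Hom(\PP^1,F;\,0 \mapsto \ell(0)) \leq k+1.
\]
Comparing this with (\ref{estimate}) for $g=\ell$, we obtain $r_X+c \leq k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{index} {\rm (iii)}]
We have $\det \iota^*T_Y \cong \sO(k+1-c)$. If $\iota^*H_Y \cong \sO(1)$, this means that $r_Y=k+1-c$, and Theorem~\ref{negative} applies.
\end{proof}

\begin{rem}\label{moduli}
Let $C$ be a curve of genus $\gamma \geq 2$, and let $Y$ be the moduli space of stable rank two bundles on $C$ with fixed determinant $\Delta$ of degree one. It is a Fano manifold of Picard number one and index $2$. The classical spaces of extensions satisfy condition (iii), as we now recall.

Take a general line bundle $\xi$ of degree zero and put $\eta:=\Delta \otimes \xi^{-1}$. The non-split extensions of $\eta$ by $\xi$ are stable and give a morphism $\iota:\PP^{\gamma-1} \to Y$. The traceless endomorphisms of the universal extension have a filtration with quotients $\xi\eta^{-1} \boxtimes \sO(1)$, $\sO$ and $\eta\xi^{-1} \boxtimes \sO(-1)$. Since $H^0(\eta\xi^{-1})=0$, the first direct image $\iota^*T_Y$ has a filtration with quotients $T_{\PP^{\gamma-1}}$, $\sO^{\gamma}$ and $\sO(-1)^{\gamma-2}$. Hence $\iota$ is unramified, $N_\iota \cong \sO^{\gamma} \oplus \sO(-1)^{\gamma-2}$ and $\iota^*H_Y \cong \sO(1)$.
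\end{rem}

\section{Linear spaces with trivial normal bundle}

Here we complete the proofs of Theorem~\ref{index}, Theorem~\ref{rigid} and Corollary~\ref{coindex}.

\subsection{Connectedness of inverse images}\label{conn}

In this subsection we assume that there is an unramified morphism $\PP^k \to Y$ with trivial normal bundle, where
\[
1 \leq k<n \quad \text{and} \quad r_X=k+1.
\]
Lemma~\ref{spread} gives an \'etale morphism $Z=\PP^k \times T \to Y$. Let $\sP$ be a connected component of $X \times_Y Z$. It is \'etale over $X$, hence smooth, and it is finite and surjective over $Z$. Replacing $T$ by a dense open subset, we may assume that $\sP \to T$ is smooth. In the Stein factorization $\sP \to S \to T$, the morphism $S \to T$ is then finite and \'etale.

\begin{nota}\label{family}
We put $U:=\PP^k \times S$ and denote the natural morphisms by
\[
u:\sP \to U, \qquad \varepsilon:\sP \to X, \qquad e:U \to Y.
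\]
The first is finite and the other two are \'etale. The pair $(u,\varepsilon)$ identifies $\sP$ with a connected component of $U \times_Y X$. For $s \in S$, let $P_s$ be the fiber of $\sP$ over $s$, and let $\iota_s:\PP^k \to Y$ be the restriction of $e$ to $\PP^k \times \{s\}$.
\end{nota}

Since $\varepsilon$ is \'etale, $\varepsilon^*H$ is ample on $P_s$ and $-K_{P_s}=(k+1)\varepsilon^*H|_{P_s}$. Theorem~\ref{KO}~(i) shows that
\begin{equation}\label{planes}
(P_s,\varepsilon^*H|_{P_s}) \cong (\PP^k,\sO(1)).
\end{equation}
In particular the $k$-cycles $\varepsilon_*[P_s]$ have $H$-degree one. They define a morphism from $S$ to the Chow variety of $X$. Choose a projective compactification $\overline{S}$ of $S$ to which this morphism extends, and let $\Sigma_s \subset X$ be the support of the cycle attached to $s \in \overline{S}$. Because the degree is one, {\it every $\Sigma_s$ is irreducible of dimension $k$.}

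\begin{pro}\label{connected}
We have $\deg u=\deg f$. In other words, $P_s$ is the whole fiber product of $f$ and $\iota_s$ for every $s \in S$.
\end{pro}

\begin{proof}
Let $W \to Y$ be the normalization of $Y$ in a finite Galois extension of $\CC(Y)$ containing $\CC(\sP)$, and let $G$ be its Galois group. We have a dominant rational map $w:W \dashrightarrow \sP$ over $Y$. The group $G$ acts by composition on the finite set of $Y$-morphisms $\alpha:W \to X$. We write $G_\alpha$ for the stabilizer of $\alpha$, which is the Galois group of the cover $\alpha$.

Let $\sA$ be the set of those $\alpha$ for which the rational map
\[
(u \circ w,\alpha):W \dashrightarrow U \times_Y X
\]
has image in $\sP$. Its elements correspond to the embeddings of $\CC(\sP)$ in $\CC(W)$ over $\CC(U)$. So $\sA$ has $\deg u$ elements, and it is an orbit of $G_U:=\Gal(\CC(W)/\CC(U))$. It contains $\alpha_0:=\varepsilon \circ w$.

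\begin{cl}\label{inertia}
The group $G_{\alpha_0}$ preserves $\sA$.
\end{cl}

\begin{proof}[Proof of Claim~\ref{inertia}]
The manifold $X$ is simply connected. By purity of the branch locus, $G_{\alpha_0}$ is thus generated by elements which fix some prime divisor of $W$ pointwise. Let $\sigma \in G_{\alpha_0}$ fix the prime divisor $D$ pointwise, and put $E:=\alpha_0(D)$.

The rational map $s:W \dashrightarrow \overline{S}$ induced by $w$ is defined at the general point of $D$. By continuity, at every point $v$ where $s$ is defined we have
\begin{equation}\label{incidence}
\alpha(v) \in \Sigma_{s(v)} \quad \text{for all } \alpha \in \sA.
\end{equation}

First, suppose that $s$ maps the general point of $D$ into $S$. Since $\sP \to S$ is proper, $w$ is defined at the general point of $D$. The maps $w$ and $w \circ \sigma$ both lift $\alpha_0$ through the \'etale morphism $\varepsilon$, and they agree along $D$. Hence they are equal. So $\sigma$ belongs to $G_U$ and preserves $\sA$.

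Second, suppose that $s$ maps $D$ into $\overline{S} \setminus S$. This set has dimension at most $n-k-1$, so the fiber of $s|_D$ through a general point $v \in D$ has dimension at least $k$. By (\ref{incidence}), the finite morphism $\alpha_0$ maps this fiber into $\Sigma_{s(v)} \cap E$. As $\Sigma_{s(v)}$ is irreducible of dimension $k$, it lies in $E$. Using (\ref{incidence}) again, we get
\[
\alpha(D)=E \quad \text{for all } \alpha \in \sA.
\]
Let $I \subset G$ be the subgroup fixing $D$ pointwise; it is cyclic. The index of $I \cap G_\alpha$ in $I$ is the ramification index of $f$ along $\alpha(D)$, so it is the same for all $\alpha \in \sA$. A cyclic group has at most one subgroup of a given index. Therefore $I \cap G_\alpha=I \cap G_{\alpha_0}$ for all $\alpha \in \sA$, and $\sigma$ fixes every element of $\sA$.
\end{proof}

Let $G_1 \subset G$ be the stabilizer of the set $\sA$. It contains $G_U$ and $G_{\alpha_0}$. So it is transitive on $\sA$, and $[G_1:G_{\alpha_0}]=\deg u$. Putting $Y_1:=W/G_1$, we obtain a factorization
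\[
X \xrightarrow{\ f_1\ } Y_1 \xrightarrow{\ f_2\ } Y
\]
of $f$ with $\deg f_1=\deg u$. Since $\CC(Y_1) \subset \CC(U)$, $U$ is normal and $f_2$ is finite, there is a morphism $e_1:U \to Y_1$ with $f_2 \circ e_1=e$ and $e_1 \circ u=f_1 \circ \varepsilon$.

As $e$ is \'etale, $f_2$ has a local analytic section through each point of $e_1(U)$. The variety $Y_1$ is normal, hence locally irreducible, so $f_2$ is \'etale at these points. If $f_2$ were ramified along a divisor, the inverse image of that divisor in $X$ would be disjoint from $\varepsilon(P_s)$. This is impossible, because it would be ample. By purity $f_2$ is \'etale, and it is an isomorphism since $Y$ is simply connected.
\end{proof}

\subsection{Case where $\delta_Y=2$}

\begin{proof}[Proof of Theorem~\ref{index} {\rm (ii)}]
A general member of $\sK$ has trivial normal bundle by (\ref{standard}). So $r_X \leq 2$ by Theorem~\ref{negative}, and we may assume that $r_X=2$. Then Section~\ref{conn} applies with $k=1$.

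Let $M$ be the norm of $H$ under the finite flat morphism $f$. It is a line bundle on $Y$, and its formation commutes with base change. By Proposition~\ref{connected} and (\ref{planes}),
\[
\deg \iota_s^*M=\deg (\varepsilon^*H|_{P_s})=1.
\]
Hence $\deg \iota_s^*H_Y=1$. Since $\deg \iota_s^*T_Y=2$, we conclude that $r_Y=2$.
\end{proof}

All four cases of Theorem~\ref{index} are now established.

\begin{proof}[Proof of Corollary~\ref{coindex}]
Suppose that $r_X>r_Y \geq n-2$. Then $X$ is a projective space, a quadric or a del Pezzo manifold. By the classification \cite[Theorem~3.3.1]{IP}, the map $\varphi$ is a finite morphism, except for del Pezzo manifolds of degree one, where its image is $\PP^{n-1}$. In view of Theorem~\ref{index}~(i) and (ii), it suffices to see that $\delta_Y=r_Y$ or $\delta_Y=2$.

For $n=3$ this is classical \cite[Chapter~4]{IP}. Let $n \geq 4$ and $\delta_Y \neq r_Y$. Then
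\[
2(n-2) \leq 2r_Y \leq \delta_Y \leq n+1,
\]
so $(n,r_Y,\delta_Y)$ is $(4,2,4)$ or $(5,3,6)$. The first case does not occur, because Fano fourfolds of Picard number one and index $2$ are covered by lines (see \cite[Section~2]{SZ}). The second does not occur, because $\delta_Y=n+1$ implies $Y \cong \PP^n$ \cite{CMS}.
\end{proof}

\subsection{Case where $|H|$ is generically finite}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The inequality is Corollary~\ref{delta}. Assume that $r_X=\delta_Y$ and that $f$ is not an isomorphism, and put $k:=\delta_Y-1$. Propositions~\ref{linear} and \ref{araujo} give an unramified morphism $\PP^k \to Y$ with trivial normal bundle. If $k=n$, it is \'etale, so $Y \cong \PP^n$. In this case $r_X=n+1$, and $X \cong \PP^n$ by Theorem~\ref{KO}~(i).

Suppose that $k<n$, and use Notation~\ref{family}. Shrinking $S$, we may assume that every $\varepsilon(P_s)$ meets $X_0$. By (\ref{planes}), the map $\varphi \circ \varepsilon$ is given on $P_s \cong \PP^k$ by linear forms, and it is generically immersive. So it is an isomorphism onto a $k$-dimensional linear subspace $\Lambda_s \subset \PP_*(V)$. Sending $(z,s) \in U$ to $\Lambda_s$ defines a morphism $\lambda$ from $U$ to a Grassmannian.

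By Proposition~\ref{connected}, the finite morphism $u|_{P_s}:\PP^k \to \PP^k$ has degree $\deg f>1$. It is thus given by forms of some degree $\mu \geq 2$. Its general fiber is a reduced complete intersection of $k$ hypersurfaces of degree $\mu$, and so spans $P_s$. Moreover $\varepsilon$ maps the fiber over $z$ onto $f^{-1}(\iota_s(z))$, again by Proposition~\ref{connected}. Therefore, if $y=e(z,s)$ is a general point of $Y$, then $\Lambda_s$ is the linear span of $\varphi(f^{-1}(y))$ and depends only on $y$.

The scheme $U \times_Y U$ is \'etale over $Y$, so it is reduced and each of its components dominates $Y$. Hence the two pull-backs of $\lambda$ to $U \times_Y U$ coincide, and $\lambda$ descends to a morphism on the open set $e(U) \subset Y$. This morphism contracts $\iota_s(\PP^k)$, so it is constant by Lemma~\ref{constant}. Then $\varphi(X)$ lies in a linear space of dimension $k<n$, which contradicts the generic finiteness of $\varphi$.
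\end{proof}

\begin{rem}\label{left}
Two kinds of cases of Peternell's question are left open, and in both of them $\delta_Y \geq 3$ and $Y$ contains no linear space as in Theorem~\ref{index}~(iii). In the first, $|H_X|$ is empty or has image of dimension at most $n-2$. In the second, $Y$ is not covered by lines. If $H_X$ is very ample, a counterexample must in addition satisfy $r_Y<r_X<\delta_Y$, and $f$ must be ramified at every point over every line of $Y$.
\end{rem}

\end{document}
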